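\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\bff}[1]{\boldsymbol{#1}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\te}[1]{\mathrm e^{#1}}
\newcommand{\td}{\mathrm d}
\newcommand{\bG}{\bff G}\newcommand{\bI}{\bff I}\newcommand{\bN}{\bff N}
\newcommand{\bP}{\bff P}\newcommand{\bQ}{\bff Q}\newcommand{\bT}{\bff T}
\newcommand{\bW}{\bff W}\newcommand{\bn}{\bff n}\newcommand{\bt}{\bff t}
\newcommand{\bu}{\bff u}\newcommand{\bv}{\bff v}\newcommand{\one}{\bff 1}
\newcommand{\bal}{\bff\alpha}\newcommand{\bbe}{\bff\beta}
\newcommand{\bet}{\bff\eta}\newcommand{\bxi}{\bff\xi}

\begin{document}
\title{A short derivation of the ladder process\\ of a phase-type L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
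\maketitle

\begin{abstract}
Let $X$ be a L\'evy process with arbitrary negative jumps and phase-type
positive jumps. Pistorius determined the law of the ascending ladder process of
$X$ in terms of a fixed point equation and the roots of the Cram\'er--Lundberg
equation. This note gives a short proof of that result and of the matrix
factorisation behind it. The proof needs no stochastic calculus, no general
Wiener--Hopf theory and no count of roots. Its main step is one integration of a
matrix exponential, which turns the fixed point equation into a factorisation of
the L\'evy exponent.
\end{abstract}

\section{Introduction}
L\'evy processes are the continuous-time counterparts of random walks and serve
as models for queues, insurance reserves and asset prices. Waiting times, ruin
probabilities and barrier prices in such models depend on the running maximum,
whose growth is recorded by the ascending \emph{ladder process}.

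The law of the ladder process is explicit when there are no positive jumps
\cite[Ch.~VII]{Ber}, but seldom otherwise. An exception is the weakly dense class
of processes whose positive jumps are of \emph{phase type}. For this class
Mordecki \cite{Mor} and Asmussen et al.\ \cite{AAP} found the law of the maximum,
and Pistorius \cite{P} found that of the ladder process. His main result
(Theorems 3 and 4 of \cite{P}; numbers refer to the arXiv version) says that the
ladder heights have phase-type jumps, and expresses the joint exponent of ladder
time and height through the roots of the Cram\'er--Lundberg equation.

The proof in \cite{P} first establishes a matrix factorisation by It\^o's formula
and optional stopping. It then combines the general Wiener--Hopf factorisation
with a product formula for the Wiener--Hopf factor, taken from \cite{AAP}, and
with the number of roots. Other routes also rest on substantial results. Dieker
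\cite{D} uses the Pecherskii--Rogozin--Spitzer identity and an embedded random
walk. Lewis and Mordecki \cite{LM}, who allow jumps with rational transform,
locate the roots by Rouch\'e's theorem. D'Auria et al.\ \cite{DIKM} match roots
with eigenvalues by means of martingales, Jordan chains and a separate theorem on
the number of roots. Asmussen and Bladt \cite{AB} give matrix formulas as an
alternative to those in terms of roots.

Here the result is derived from the strong Markov property and linear algebra.
The matrix factorisation (Theorems 1 and 2 of \cite{P}) follows by conditioning on
one step of a Markov chain, and this produces the fixed point equation at once.
The ladder exponent is then read off from the first passage chain. Finally, a
three-line computation (Lemma \ref{lem:key}) shows that the Cram\'er--Lundberg
function is the ladder exponent times a factor without zeros. This identifies the
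roots, with their multiplicities, and gives their number as a by-product. The
computation is the same for both types of process distinguished in \cite{P}, and
it covers the undiscounted case without a limit or a change of measure.

Several ingredients are borrowed. The embedding is that of \cite{AAP,P}. The fixed
point equation, and the fact that its solution has the roots as eigenvalues, go
back to Asmussen \cite{A} for random walks. Replacing a stretch of path by its
maximum and the subsequent drop is the device of \cite{D,DM}; see also \cite{AP}.
Dividing out a linear factor with the help of a matrix solution is familiar from
chains of M/G/1 type \cite{BLM}. What is added here is the direct argument that
these ideas make possible, in particular Lemma \ref{lem:key}.

Section \ref{sec:prel} fixes notation, and Section \ref{sec:matrix} treats the
matrix factorisation. The main result, Theorem \ref{thm:main}, is proved in
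Section \ref{sec:ladder}. Section \ref{sec:iter}, which is not needed for that
proof, shows how to compute the fixed point.

\section{Preliminaries}\label{sec:prel}
\subsection{Phase-type L\'evy processes}
A \emph{generator} is a square matrix with nonnegative off-diagonal entries and
nonpositive row sums. Let $\bT$ be the generator of a Markov chain on $m$
transient states, $\bal$ an initial law, and $\bt=-\bT\one$, where $\one$ is a
column of ones. The lifetime of the chain has the \emph{phase-type} law $F$, with
density $\bal\te{\bT x}\bt$ and Laplace transform
$\hat F(s)=\bal(s\bI-\bT)^{-1}\bt$. As in \cite{P}, the representation is
\emph{minimal} if $1-F(x)$ cannot be written as $\bff b\te{\bff Bx}\one$ with any
vector and matrix of smaller size. In that case
\begin{equation}\label{eq:min}
\text{the polynomials $\det(s\bI-\bT)$ and $\hat F(s)\det(s\bI-\bT)$ are coprime.}
\end{equation}
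Otherwise the transform $(1-\hat F(s))/s$ of $1-F$ would have a denominator of
lower degree, whose companion matrix gives, after a change of basis, a smaller
representation.

Throughout, $X=X^{(-)}+X^{(+)}$. Here $X^{(-)}$ is a L\'evy process without
positive jumps, with exponent $\psi(s)=\log\Exp[\exp(sX^{(-)}_1)]$, and $X^{(+)}$
is an independent compound Poisson process with rate $\lambda>0$ and jump law $F$.
(For $\lambda=0$ see Remark \ref{rem:compare}.) The exponent of $X$,
\[
\kappa(s)=\psi(s)+\lambda(\hat F(-s)-1),
\]
is meromorphic in $\Re s>0$. We speak of \emph{Case I} if $-X^{(-)}$ is not a
subordinator, and of \emph{Case II} if it is. Put $M_t=\sup_{r\le t}X_r$ and
$\tau_x=\inf\{t\ge0:X_t>x\}$. By $e(q)$ we denote an independent exponential time
of rate $q$, with $e(0)=\infty$.

\subsection{Ladder processes}
If $L$ is a local time of $M-X$ at zero and $H=M\circ L^{-1}$, the ladder process
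$(L^{-1},H)$ is a possibly killed bivariate subordinator \cite[Ch.~VI]{Ber}. Its
exponent is defined by
\[
\Exp[\te{-aL^{-1}_u-sH_u};\,L^{-1}_u<\infty]=\te{-u\kappa^+(a,s)}.
\]
We normalise as in \cite{P}. In Case I, $L$ is the continuous part $M^c$ of $M$,
and we set $c=1$. In Case II the successive records of $X$ are separated by
exponential amounts of local time with some rate $c>0$. The ladder process is then
compound Poisson with rate $c$ and steps distributed as $(\tau_0,X_{\tau_0})$.

\subsection{Processes without positive jumps}
The following lemma is classical \cite[Ch.~VII]{Ber}. We include its proof.

\begin{Lemma}\label{lem:one}
Let $Z$ be a L\'evy process without positive jumps, with exponent $\psi$. For
$q>0$ put $S=\sup_{t\le e(q)}Z_t$, $D=S-Z_{e(q)}$ and $\hat D(s)=\Exp[\te{-sD}]$.
Then $S$ is independent of $D$ and exponential with some mean $\mu\ge0$, and
\begin{equation}\label{eq:one}
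(q-\psi(s))\hat D(s)=q(1-\mu s),\qquad \hat D(s)\ne0\qquad(\Re s\ge0).
\end{equation}
If $-Z$ is a subordinator then $\mu=0$. Otherwise $\mu=1/\Phi(q)$, where $\Phi(q)$
is the positive root of $\psi(s)=q$.
\end{Lemma}

\begin{proof}
The process passes each level $x\ge0$ without overshoot. By the strong Markov
property and the lack of memory of $e(q)$, the pair $(S-x,D)$ given $S>x$ has the
law of $(S,D)$. So $S$ is exponential and independent of $D$, and $\mu=0$ exactly
when $Z$ never increases. For small $s>0$,
\[
q/(q-\psi(s))=\Exp[\te{s(S-D)}]=\hat D(s)/(1-\mu s),
\]
and the identity in \eqref{eq:one} follows by analytic continuation. Its right
side vanishes only at the real point $1/\mu$, where $\hat D$ is positive. This
gives the remaining claims.
\end{proof}

The nonzero eigenvalues of a generator $\bG$ have negative real part, and the
eigenvalue $0$ has only trivial Jordan blocks because $\te{\bG x}$ is bounded.
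Hence the usual matrix function $f(-\bG)$ is defined whenever $f$ is continuous on
$\Re s\ge0$ and analytic inside, and it respects sums and products. For $\psi$ and
$\hat D$ it amounts to writing $-\bG$ for $s$ in the L\'evy--Khintchine formula
and under the expectation. Thus \eqref{eq:one} holds with $-\bG$ in place of $s$,
and $\hat D(-\bG)=\Exp[\te{\bG D}]$ is invertible.

\subsection{Embedding}
Let $Y$ be a possibly killed Markov chain on a finite set $E$, with generator
$\bQ$. Let $A$ start at $0$ and evolve, while $Y=i$, as an independent L\'evy
process without positive jumps with exponent $\psi_i$. The functional in \cite{P}
corresponds to $\psi_i(s)=\psi(\sigma(i)s)+v(i)s$ with $\sigma(i)\ge0$. Let $E^+$
be the set of states in which $A$ can increase, and put
\[
\gamma_x=\inf\{t\ge0:A_t>x\},\qquad J_x=Y_{\gamma_x}.
\]
Since $A_{\gamma_x}=x$, the strong Markov property makes $J$ a Markov chain on
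$E^+$, killed when $\gamma_x=\infty$. Write $\bQ^+$ for its generator and $\bW^+$
for the $E\times E^+$ matrix with entries $\Prob_i(J_0=j)$. From $i\in E^+$ we
have $\gamma_0=0$ a.s., since in Lemma \ref{lem:one} $S>0$ a.s.\ for every $q$. So
the rows of $\bW^+$ indexed by $E^+$ form the identity matrix.

The \emph{embedding} of $X$ with discount rate $a\ge0$ is the special case
\[
E=\{0,\dots,m\},\quad \psi_0=\psi,\quad\psi_i(s)=s\ \ (i\ge1),\quad
\bQ=\begin{pmatrix}-a-\lambda&\lambda\bal\\ \bt&\bT\end{pmatrix}.
\]
Under $\Prob_0$, deleting the time intervals on which $Y\ne0$ turns $A$ into $X$
killed at $e(a)$. Each deleted stretch of slope one becomes a positive jump.

\section{Matrix Wiener--Hopf factorisations}\label{sec:matrix}
Call $(\bW,\bG)$ \emph{admissible} if $\bG$ is a generator on $E^+$ and $\bW$ is
an $E\times E^+$ matrix whose rows indexed by $E^+$ form the identity. A subscript
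$i$ on a matrix denotes its $i$th row.

\begin{Thm}\label{thm:matrix}
(i) The pair $(\bW^+,\bQ^+)$ solves
\begin{equation}\label{eq:WH}
\bW_i\,\psi_i(-\bG)+(\bQ\bW)_i=\bff0,\qquad i\in E.
\end{equation}
(ii) Suppose that, from every initial state, a.s.\ either $Y$ is killed or
$\sup_tA_t=\infty$. Then \eqref{eq:WH} has no other admissible solution.
\end{Thm}

\begin{proof}
Choose positive rates $q_i\ge-Q_{ii}$ and put
$\bP=\bI+\mathrm{diag}(q_i)^{-1}\bQ$. Then $Y$ stays in $i$ for a time $e(q_i)$
and next takes a step according to $\bP$. Let $S_i,D_i,\mu_i$ be given by Lemma
\ref{lem:one} for $\psi_i$ and $q_i$. The law of $J_x$ under $\Prob_i$ is the
$i$th row of $\bu(x)=\bW^+\te{\bQ^+x}$, so conditioning on the first step gives
\begin{equation}\label{eq:step}
\bu_i(x)=\Prob(S_i>x)\,\bu_i(0)+\Exp[(\bP\bu)_i(x-S_i+D_i);\,S_i\le x],
\qquad x\ge0.
\end{equation}

Now insert $\bu(x)=\bW\te{\bG x}$ for any admissible pair, and put
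$\bff b=(\bP\bW)_i\Exp[\te{\bG D_i}]$. As $S_i$ is exponential and independent of
$D_i$, the right side of \eqref{eq:step} is the solution $\bff w$ of
$\mu_i\bff w'+\bff w=\bff b\te{\bG x}$, with $\bff w(0)=\bW_i$ if $\mu_i>0$. Hence
\eqref{eq:step} is equivalent to
\begin{equation}\label{eq:fix}
\bW_i(\bI+\mu_i\bG)=(\bP\bW)_i\,\Exp[\te{\bG D_i}].
\end{equation}
By \eqref{eq:one},
$\bI+\mu_i\bG=(\bI-q_i^{-1}\psi_i(-\bG))\Exp[\te{\bG D_i}]$. Cancelling the
invertible last factor shows that \eqref{eq:fix} is equivalent to \eqref{eq:WH}.
This proves (i).

For (ii), two admissible solutions of \eqref{eq:WH} give two bounded solutions of
\eqref{eq:step}. Their difference $\bff d$ satisfies \eqref{eq:step} without the
first term, because $\bff d_i(0)=\bff0$ for $i\in E^+$ and $S_i=0$ otherwise.
Iterating $k$ times,
\[
|\bff d_i(x)|\le\sup_{j,y}|\bff d_j(y)|\;
\Prob_i(\text{$Y$ survives $k$ steps, during which $A\le x$}).
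\]
The right side tends to $0$ by hypothesis. So $\bff d=\bff0$ and the pairs agree.
\end{proof}

\subsection{Matrix factorisation of $X$}
From now on fix $a\ge0$, put $q=a+\lambda$ and $p=\lambda/q$, and let $\mu$ and
$D$ be given by Lemma \ref{lem:one} for $X^{(-)}$ and this $q$. Define
\begin{align*}
\text{Case I:}&&\bbe&=(0,\bal),&
\bN&=\begin{pmatrix}-\Phi(q)&\bff0\\ \bt&\bT\end{pmatrix},&
\bv(s)&=\begin{pmatrix}1\\(s\bI-\bT)^{-1}\bt\end{pmatrix};\\
\text{Case II:}&&\bbe&=\bal,&\bN&=\bT,&\bv(s)&=(s\bI-\bT)^{-1}\bt.
\end{align*}
Let $\bn=-\bN\one$, and write $(\bW,\bG)$ for the pair $(\bW^+,\bQ^+)$ of the
embedding.

\begin{Prop}\label{prop:emb}
There is a sub-probability row vector $\bet=\bet_a$ such that
\begin{equation}\label{eq:eta}
\bG=\bN+\bn\bet,\qquad\bet=p\,\bbe\,\Exp[\te{\bG D}].
\end{equation}
In Case I, $\bW_0=(1,0,\dots,0)$. In Case II, $\bW_0=\bet$.
\end{Prop}

\begin{proof}
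Define $\bet$ by the second equation. With $q_0=q$ we have $(\bP\bW)_0=p\bbe$, so
\eqref{eq:fix} for $i=0$ reads $\bW_0(\bI+\mu\bG)=\bet$. For $i\ge1$,
\eqref{eq:WH} reads $\bG_i=(\bQ\bW)_i$. In Case I, $\bW=\bI$, so $\bG$ has top row
$\Phi(q)(\bet-\bW_0)$ and lower rows $(\bt,\bT)$. In Case II, $\mu=0$, so
$\bW_0=\bet$ and $\bG=\bt\bet+\bT$.
\end{proof}

\section{First passage and ladder processes}\label{sec:ladder}
The maximum $M_{e(a)}$ is the lifetime of $J$ under $\Prob_0$, so
\begin{equation}\label{eq:max}
\Exp[\te{-a\tau_x};\,\tau_x<\infty]=\Prob(M_{e(a)}>x)=\bW_0\te{\bG x}\one.
\end{equation}
By \eqref{eq:eta}, $J$ runs as the transient chain with generator $\bN$ and is
restarted at each exit with probability $\bet\one$. Therefore
\begin{equation}\label{eq:mass}
\bet\one=1\iff M_{e(a)}=\infty\text{ a.s.}\iff a=0\text{ and }M_\infty=\infty\text{ a.s.}
\end{equation}
Let $\rho_i(a)$ be the roots of the Cram\'er--Lundberg equation $\kappa(s)=a$ in
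$\Re s>0$, listed with multiplicity. When \eqref{eq:mass} holds, add the root $0$
once.

\begin{Thm}\label{thm:main}
(a) In Case I, $H$ is the sum of a unit drift and a compound Poisson process with
rate $\Phi(\lambda)$ and jump law
\[
\bet_0\begin{pmatrix}\delta_0(\td y)\\ \te{\bT y}\bt\,\td y\end{pmatrix}.
\]
In Case II, $H$ is compound Poisson with rate $c$ and jump law
$\bet_0\te{\bT y}\bt\,\td y$. In both cases the missing mass $1-\bet_0\one$
corresponds to killing.

(b) If the representation of $F$ is minimal, then for $a\ge0$ and $\Re s\ge0$,
\[
\kappa^+(a,s)=c\,\frac{\prod_i(s+\rho_i(a))}{\det(s\bI-\bT)},
\]
where $c=1$ in Case I.
\end{Thm}

The proof is organised around the rational function
\[
R(s)=1+\mu s-\bet\bv(s).
\]
From the definitions, $\bbe\bv(s)=\hat F(s)$, $\bv(0)=\one$ and
\begin{equation}\label{eq:v}
(s\bI-\bN)\bv(s)=(1+\mu s)\bn,\qquad\text{so that}\qquad
(s\bI-\bG)\bv(s)=R(s)\bn.
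\end{equation}
We also need the function
\[
g(s)=p\,\Exp\int_0^D\te{-s(D-y)}\,\bbe\te{\bG y}\bn\,\td y.
\]
It is the Laplace transform of the bounded nonnegative function
$z\mapsto p\,\Exp[\bbe\te{\bG(D-z)}\bn;\,D>z]$, and so is analytic in $\Re s>0$.

\begin{Lemma}\label{lem:key}
As meromorphic functions on $\Re s>0$,
\begin{equation}\label{eq:key}
\hat D(s)\,(a-\kappa(s))=q\,(1-g(s))\,R(-s).
\end{equation}
Moreover $g(0)\le p$, and hence $|g(s)|<1$ for $\Re s>0$.
\end{Lemma}

\begin{proof}
Start from
\[
\te{\bG D}-\te{-sD}\bI=\int_0^D\te{-s(D-y)}\te{\bG y}(s\bI+\bG)\,\td y.
\]
Multiply by $p\bbe$ on the left and by $\bv(-s)$ on the right, and take
expectations. By \eqref{eq:eta} and \eqref{eq:v},
\[
\bet\bv(-s)-p\hat D(s)\hat F(-s)=-g(s)R(-s).
\]
Adding $R(-s)$ to both sides gives
\[
1-\mu s-p\hat D(s)\hat F(-s)=(1-g(s))R(-s).
\]
By \eqref{eq:one}, the left side is $\hat D(s)(a-\kappa(s))/q$. This proves
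\eqref{eq:key}.

If $\bet\one<1$, let $s\downarrow0$ to get $a=q(1-g(0))(1-\bet\one)$. Thus
$g(0)\le1-a/q=p$. If $\bet\one=1$, then $a=0$ and $M_\infty=\infty$ by
\eqref{eq:mass}. For small $s>0$ we then have $\kappa(s)>0$, since otherwise
$\te{sX}$ would be a positive supermartingale and so a.s.\ bounded. Also
$R(-s)\le0$, since the entries of $\bv(-s)$ are moment generating functions of
nonnegative variables. So \eqref{eq:key} forces $g(s)<1$, and $g(0)\le1=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $s>0$. In Case I, $J_x=0$ means that $x<M_{e(a)}$ and that $x$ lies in no
jump interval $[M_{t-},M_t)$. The substitution $x=M_t$ carries $\td M^c_t$ on
$[0,e(a))$ to Lebesgue measure on these levels. Hence
\[
\frac1{\kappa^+(a,s)}=\Exp\int_0^\infty\te{-at-sM_t}\,\td M^c_t
=\int_0^\infty\te{-sx}\,\Prob_0(J_x=0)\,\td x=[(s\bI-\bG)^{-1}]_{00}.
\]
As $\bn=(\Phi(q),0,\dots,0)'$, this entry equals $1/(\Phi(q)R(s))$ by
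\eqref{eq:v}. In Case II, the overshoot $X_{\tau_0}$ is the remainder of a jump
that is in phase $J_0$ at level $0$. Hence
$\Exp[\te{-a\tau_0-sX_{\tau_0}};\,\tau_0<\infty]=\bet\bv(s)$. Thus
\begin{equation}\label{eq:kplus}
\kappa^+(a,s)=
\begin{cases}
\Phi(q)R(s)=s+\Phi(q)(1-\bet\bv(s))&\text{in Case I},\\
cR(s)=c(1-\bet\bv(s))&\text{in Case II}.
\end{cases}
\end{equation}
For $a=0$ this is (a), because $\bet_0\bv(s)$ is the transform of the stated jump
law.

(b) Formula \eqref{eq:kplus} extends analytically to $\Re s\ge0$. Since
$\bG-\bN=\bn\bet$ has rank one, \eqref{eq:v} gives
\[
\frac{\det(s\bI-\bG)}{\det(s\bI-\bN)}=1-\bet(s\bI-\bN)^{-1}\bn=\frac{R(s)}{1+\mu s}.
\]
In Case I, $\det(s\bI-\bN)=\Phi(q)(1+\mu s)\det(s\bI-\bT)$. So in both cases
\eqref{eq:kplus} becomes
\begin{equation}\label{eq:det}
\kappa^+(a,s)=c\,\frac{\det(s\bI-\bG)}{\det(s\bI-\bT)}.
\end{equation}
It remains to identify the eigenvalues of $-\bG$. Multiply \eqref{eq:key} by
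$\det(-s\bI-\bT)$. As $\hat D$ and $1-g$ do not vanish, the analytic functions
\[
\det(-s\bI-\bG)\qquad\text{and}\qquad(a-\kappa(s))\det(-s\bI-\bT)
\]
have the same zeros in $\Re s>0$, with the same multiplicities. By \eqref{eq:min},
the zeros of the second are exactly the roots of $\kappa(s)=a$. The only other
possible eigenvalue of $-\bG$ is $0$. It occurs exactly when $R(0)=1-\bet\one$
vanishes, and it is then simple because $R'(0)=\mu-\bet\bv'(0)>0$. Hence
$\det(s\bI-\bG)=\prod_i(s+\rho_i(a))$.
\end{proof}

In particular, under minimality there are $m+1$ roots $\rho_i(a)$ in Case I and
$m$ in Case II. Formula \eqref{eq:det} holds without minimality.

\begin{Rem}\label{rem:compare}
Theorem \ref{thm:main} contains Theorems 3 and 4 of \cite{P}, read as follows.
\begin{enumerate}
\item By time reversal $D$ has the law of $-\inf_{t\le e(a+\lambda)}X^{(-)}_t$, so
\eqref{eq:eta} is the equation for $\bet_a$ used there.
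\item The root $0$ is not listed there. It must be included under
\eqref{eq:mass}, since then $\kappa^+(0,0)=0$.
\item In Case II the formula is printed with $\kappa^+(a,-s)$ and $\det(\bT)$,
which should read $\kappa^+(a,s)$ and $\det(-\bT)$. Its constant
$c(1-\bet_a\one)\det(-\bT)/\prod_i\rho_i(a)$ equals $c$ whenever it is defined, as
$s=0$ in \eqref{eq:kplus} and in (b) shows.
\item If $\lambda=0$ in Case I, then $(L^{-1}_u,H_u)=(\tau_u,u)$, and Lemma
\ref{lem:one} gives $\kappa^+(a,s)=s+\Phi(a)$ directly, with $\Phi(0)=\Phi(0+)$.
\end{enumerate}
\end{Rem}

\section{Nonlinear iteration}\label{sec:iter}
The bound on $g(0)$ also controls the iteration by which $\bet_a$ is computed in
\cite{A,P}. For a sub-probability vector $\bxi$ put $\bG(\bxi)=\bN+\bn\bxi$ and
$\Psi(\bxi)=p\,\bbe\,\Exp[\te{\bG(\bxi)D}]$. Then $\Psi$ is a continuous map of the
set of such vectors into itself, and it fixes $\bet_a$. Let $|\cdot|$ be the
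$\ell^1$ norm.

\begin{Thm}\label{thm:iter}
(i) For every sub-probability vector $\bxi$,
\[
|\Psi(\bxi)-\bet_a|\le\frac{\lambda}{a+\lambda}\,|\bxi-\bet_a|.
\]
(ii) For every $a\ge0$, $\Psi^k(\bff0)\uparrow\bet_a$, and $\bet_a$ is the least
fixed point of $\Psi$. It is the only one if $a>0$ or $M_\infty=\infty$ a.s.
\end{Thm}

\begin{proof}
Integrating the derivative of $y\mapsto\te{\bG(\bff\zeta)y}\te{\bG(\bxi)(D-y)}$
gives
\begin{equation}\label{eq:duh}
\Psi(\bff\zeta)-\Psi(\bxi)=p\,\Exp\int_0^D\bigl(\bbe\te{\bG(\bff\zeta)y}\bn\bigr)\,
(\bff\zeta-\bxi)\,\te{\bG(\bxi)(D-y)}\,\td y.
\end{equation}
For $\bff\zeta=\bet_a$ the scalar weights have total mass $g(0)\le p$, and the
last matrix is substochastic. This proves (i).

By \eqref{eq:duh}, $\Psi$ is monotone. So $\Psi^k(\bff0)$ increases to the least
fixed point $\bxi$, and $\bxi\le\bet_a$. If $\bxi\ne\bet_a$ then $\bxi\one<1$, so
all row sums of $\te{\bG(\bxi)y}$ are less than $1$ for $y>0$. Then \eqref{eq:duh}
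gives $|\bet_a-\bxi|<|\bet_a-\bxi|$, which is absurd. Uniqueness follows from (i)
if $a>0$. If $a=0$ and $M_\infty=\infty$ a.s., it holds because the least fixed
point already has mass one.
\end{proof}

\begin{Rem}
Theorem 5(i) of \cite{P} also asserts uniqueness when $a=0$ and $X$ drifts to
$-\infty$, but there it fails. In that case $\bet_0\one<1$, while $\Psi$ maps
probability vectors to probability vectors and so has a second fixed point by
Brouwer's theorem. Ivanovs \cite{I} notes such extra solutions in a special case.
Theorem \ref{thm:main} is unaffected, provided the least fixed point is taken.
\end{Rem}

\end{document}
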